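\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inapp}{\noindent\textit{Proof:} Given in Appendix~\ref{sec:proofs}. \qed\medskip}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{\textbf{Can Normal Demand Be Tested?\\ An Undecidability Theorem for Three Goods}}
\author{Claude}
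\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Demand analysis often assumes that goods are normal: at any prices, a consumer with more to spend buys no less of anything. The implications of this assumption for finite data are known when there are two goods. I show that with three or more goods no exact test exists. No algorithm decides whether given prices and quantities were generated by a utility-maximising demand function for which all goods are normal, even when the number of observations is fixed. The conclusion survives if utility must be smooth and income effects strictly positive. Nor is there a finite system of Afriat-type inequalities for normal demand, whether or not demand may be multi-valued. The proof encodes Hilbert's tenth problem in the expenditure function at prices that are never observed.
\end{abstract}

\section{Introduction}

Predictions about taxes, transfers and the cost of living often depend on the sign of income effects. The usual assumption is that goods are normal. It rules out Giffen behaviour, delivers uniqueness in the private provision of public goods \citep{BBV}, and sharpens nonparametric bounds on welfare \citep{BBC,CDRS}. For broad categories of expenditure it is among the least controversial additions to utility maximisation.

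Utility maximisation itself is easy to test. A finite dataset is rationalisable exactly when a finite system of linear inequalities has a solution \citep{Afriat,Varian}. For normality the picture has been incomplete. \citet{CDR} give an exact revealed-preference (RP) test for two goods. \citet{CDRS} allow any number of goods, but require increasing expansion paths only at the observed prices. To my knowledge, no characterisation has been found for the textbook assumption, which applies at every price vector, once there are three goods.

This paper asks whether such a characterisation exists. The answer is no, and the failure begins with the first case that the two-good theory leaves open.

My first contribution is an undecidability theorem. There is a number $T_0$ such that no algorithm can decide whether $T_0$ observations on three goods are consistent with a normal demand function. The datasets in the proof have rational entries and satisfy the strong axiom of revealed preference. Each is either generated by a smooth, strictly quasiconcave utility with strictly positive income effects, or is inconsistent with every continuous normal demand function that maximises a complete and transitive preference. The result therefore does not turn on regularity assumptions.

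My second contribution is to draw out what this means for the form of RP tests. No finite system of polynomial inequalities with rational coefficients characterises normality, however many unknown utility levels, shadow prices or integer variables it contains. This holds for demand correspondences too. For demand functions, even an infinite list of axioms cannot succeed if its violations can be detected mechanically.

My third contribution is the mechanism behind these results. Normality says that the cost of moving from one indifference surface to a higher one is nondecreasing in every price. Finitely many observations can force this restriction to bind along whole intervals of prices. With three goods, such intervals can be joined into loops that add and rescale functions of one variable, and these operations suffice to express any Diophantine equation.

The results concern exact tests. The number $T_0$ is large, and the datasets contain exact ties in expenditure. Known necessary conditions remain valid, and nothing here excludes tests that tolerate a fixed measurement error. For demand correspondences I rule out finite algebraic tests, but I do not prove undecidability.

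Section~\ref{sec:model} sets out the model and the main theorem, and Section~\ref{sec:cor} derives its corollaries. Section~\ref{sec:enc} builds the datasets. Section~\ref{sec:conc} concludes, and the appendix contains the proofs.

\medskip\noindent\textbf{Related work.} The closest papers are \citet{CDR} and \citet{CDRS}. The first extends the weak axiom to normality with two goods, complementing two-good characterisations of complements and substitutes by \citet{CES10,CES11}. The second introduces the N-GARP conditions, whose unknowns include the Hicksian demands at each observed price vector and each observed utility level. Those conditions are exact for the hypothesis they address. I show that no finite enlargement of them is exact for normality at all prices.

A second literature characterises the preferences that generate normal demand. \citet{DQ} do so through an order on upper contour sets, and show that the same class of production functions has marginal costs that increase with input prices. Lemma~\ref{lem:nec} is a version of this link, proved here under the assumptions I need. My question is when finite data can be interpolated within that class.

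The paper also bears on the complexity of RP tests, surveyed by \citet{SCS}. Some tests, such as that for weak separability, are NP-hard \citep{CDRH}, but they are still finite algebraic problems. For such problems quantifier elimination yields restrictions on observables alone, as \citet{BM} showed for competitive equilibrium. Normal demand lies beyond the reach of that method.

Finally, the proof borrows several tools. It relies on the negative solution of Hilbert's tenth problem \citep{Mat,Davis}. Writing the values of a polynomial as matrix products is a standard route from that theorem to undecidability for rational series \citep{SS}. Smoothing a rationalisation by convolution goes back to \citet{CR}. The routing of linear constraints along three coordinate directions resembles the universality of three-way transportation problems \citep{DO}, although I use no result from that work.

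\section{Model}\label{sec:model}

A dataset $\D=\{(p_t,x_t)\}_{t=1}^T$ records prices $p_t\in\R^n_{++}$ and purchases $x_t\in\R^n_+$ for one consumer. Write $\iota_i$ for the $i$-th unit vector and $\Sigma=\{p\in\R^n_+:\mathbf 1'p=1\}$ for the price simplex. I identify a function on $\Sigma$ with its extension to the orthant that is homogeneous of degree one. Monotonicity, gradients and the partial derivatives $\partial_i$ always refer to that extension. In geometric statements, a positive vector stands for the point of $\Sigma$ on its ray.

\subsection{Consistency}

Normality can be formalised with more or less regularity, and I use three nested versions.

\begin{definition}[\textbf{Consistency}]
A complete and transitive preference $\succeq$ on $\R^n_+$ is
\begin{itemize}
\item[(i)] \emph{weakly normal} if best bundles always exhaust the budget, and a best bundle $\xi(p,m)$ can be selected for each $p\gg0$ and $m\geq0$ so that $\xi$ is nondecreasing in income $m$;
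\item[(ii)] \emph{normal} if, in addition, the best bundle is always unique and $\xi$ is continuous;
\item[(iii)] \emph{smoothly normal} if, in addition, $\xi$ is $C^\infty$ with $\partial\xi/\partial m\gg0$ for $m>0$, and $\succeq$ has a continuous utility that is $C^\infty$, strictly increasing and strictly quasiconcave on $\R^n_{++}$.
\end{itemize}
A preference \emph{rationalises} $\D$ if each $x_t$ is a best bundle at $(p_t,p_t'x_t)$. The data are \emph{weakly consistent}, \emph{consistent} or \emph{smoothly consistent} if a preference of type (i), (ii) or (iii), respectively, rationalises them.
\end{definition}

The restrictions are easiest to state through the expenditure function, evaluated at the utility of each observed bundle.

\begin{mdframed}
\begin{lemma}[\textbf{Expenditure Conditions}]\label{lem:nec}
If $\D$ is weakly consistent, there are concave functions $e_1,\dots,e_T$ on $\R^n_{++}$, homogeneous of degree one, such that
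\begin{align}
&e_t(p)\leq p'x_t\ \text{ for all $p$, with equality at $p=p_t$;}\tag{E1}\label{E1}\\
&e_t-e_s\ \text{ is nondecreasing whenever } p_t'x_s\leq p_t'x_t.\tag{E2}\label{E2}
\end{align}
If $\D$ is consistent, these functions can be taken to be differentiable.
\end{lemma}
\end{mdframed}
\inapp

A nondecreasing function that is homogeneous of degree one on $\R^n_{++}$ is either identically zero or strictly positive. So \eqref{E2} contains the usual implication of revealed preference, $e_s\leq e_t$. What normality adds is the comparison
\[
e_t(p)-e_s(p)\leq e_t(\tilde p)-e_s(\tilde p)\qquad\text{whenever }p\leq\tilde p .
\]
Neither $p$ nor $\tilde p$ need be an observed price.

\subsection{A sufficient condition}

A strict form of these conditions yields the strongest kind of rationalisation.

\begin{mdframed}
\begin{proposition}\label{prop:suff}
Suppose no two observed price vectors are proportional. Suppose also that, for some ordering of the observations, there are $\lambda>0$ and Lipschitz functions $e_1,\dots,e_T$ on $\Sigma$ that satisfy \eqref{E1} and, with $e_0=0$,
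\begin{align}
&e_t(p)+\lambda|p|^2\ \text{ is concave on }\Sigma,\tag{E3}\label{E3}\\
&\partial_i(e_t-e_{t-1})\geq\lambda\ \text{ almost everywhere, for every good $i$,}\tag{E4}\label{E4}
\end{align}
for $t=1,\dots,T$. Then $\D$ is smoothly consistent, and so is every dataset with the same prices and sufficiently close quantities.
\end{proposition}
\end{mdframed}
\inapp

\subsection{Undecidability}

Fix a set $\K\subset\N=\{0,1,\dots\}$ that is recursively enumerable but not decidable, such as the set of codes of halting programs. The main result converts membership of $\K$ into a question about purchases.

\begin{mdframed}
\begin{theorem}\label{thm:main}
There is an integer $T_0$ with the following property. For every $n\geq3$, an algorithm turns each $a\in\N$ into a rational dataset $\D_a$, with $n$ goods and at most $T_0$ observations, such that:
\begin{itemize}
\item[(A)] If $a\in\K$, then $\D_a$ is smoothly consistent, as is every dataset with the same prices and sufficiently close quantities.
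\item[(B)] If $a\notin\K$, then $\D_a$ is not consistent, and it is a limit of datasets with the same prices that are not weakly consistent.
\end{itemize}
In particular, for each fixed $n\geq3$ and $T\geq T_0$, neither consistency nor smooth consistency of rational datasets is decidable.
\end{theorem}
\end{mdframed}
\inapp

The same datasets serve for every class of preferences between (ii) and (iii). Requiring strictly increasing Engel curves, a differentiable demand function or a continuous utility therefore changes nothing.

\section{Corollaries}\label{sec:cor}

\subsection{Afriat-type inequalities}

Call a condition on datasets of a given size an \emph{algebraic test} if it is built from finitely many polynomial inequalities with rational coefficients, using logical connectives and quantifiers over real variables. Afriat's inequalities are of this form. So are acyclicity axioms, N-GARP, and mixed-integer programmes with bounded integer variables.

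\begin{mdframed}
\begin{corollary}\label{cor:alg}
Let $\mathcal P$ be any class of weakly normal preferences that contains all smoothly normal ones. For $n\geq3$ and $T\geq T_0$, no algebraic test is necessary and sufficient for rationalisation by a member of $\mathcal P$.
\end{corollary}
\end{mdframed}
\inapp

A natural way to strengthen N-GARP is to impose increasing expansion paths at additional price vectors. The corollary shows that no fixed number of additional prices is enough, even if the conditions must hold for every choice of them.

\subsection{Axioms and counterfactuals}

Some RP characterisations use infinitely many axioms, for example one for each length of a sequence of observations. For normal demand functions this does not help. The difficulty also carries over from testing to prediction.

\begin{mdframed}
\begin{corollary}\label{cor:ax}
Let $n\geq3$ and $T\geq T_0$.
\begin{itemize}
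\item[(i)] No algorithm halts on exactly those rational datasets of size $T$ that are not consistent. Hence no effectively enumerable list of decidable axioms characterises consistency.
\item[(ii)] No algorithm decides, given a consistent rational dataset and a further rational pair $(p,x)$, whether some normal preference that rationalises the data demands $x$ at $(p,p'x)$.
\end{itemize}
\end{corollary}
\end{mdframed}
\inapp

\section{Encoding arithmetic in purchase data}\label{sec:enc}

Throughout this section $n=3$, so $\Sigma$ is a triangle. I first replace the question whether $a\in\K$ by a system of linear inequalities between unknown functions. I then draw the system as a network in $\Sigma$. The observations will fall into seven groups, which bound seven levels of the expenditure function along segments of the network.

\subsection{Functional inequalities}

A \emph{system} is a finite list of inequalities of the form
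\begin{equation}\label{eq:sys}
\sum_{i=1}^3c_i\,G_{j_i}(\alpha_iz+\beta_i)>0
\end{equation}
in unknown real functions $G_1,G_2,\dots$ of one variable. The constants are rational, with $c_i\neq0$, $\alpha_i>0$, $\beta_i\geq0$ and $\alpha_i+\beta_i\leq1$.

\begin{mdframed}
\begin{lemma}\label{lem:sys}
From $a\in\N$ one can compute a system, with a number of inequalities bounded independently of $a$, such that:
\begin{itemize}
\item[(i)] if $a\in\K$, some polynomials $G_j$ satisfy it for all $z\in\R$;
\item[(ii)] if $a\notin\K$, no continuous functions $G_j$ satisfy it for all $z\in[0,1]$.
\end{itemize}
\end{lemma}
\end{mdframed}
\inapp

\subsection{A network of prices}\label{sec:net}

Fix a system. For each unknown $G_j$ choose a \emph{reference vector} $b=(b_1,b_2,b_3)\gg0$. For each inequality choose a positive vector, called its \emph{gate}.

\paragraph{Wires.} Let $c\,G_j(\alpha z+\beta)$ be the $i$-th term of an inequality. A \emph{wire} joins the reference vector of $G_j$ to the gate by changing one price at a time. Take $K\in\{6,\dots,11\}$ with $K+1\equiv i\pmod3$ and $(-1)^K=\operatorname{sign}c$. Choose positive numbers $y_{-2},\dots,y_K$, where $y_k$ is a price of good $k+1$ modulo $3$. Set $y_{-2}=|c|b_2$ and $y_{-1}=|c|b_3$, and let the last three numbers be the coordinates of the gate. For $0\leq k\leq K$, the \emph{node} $w_k$ is the vector formed by $y_{k-2},y_{k-1},y_k$. It has sign $\sigma(w_k)=(-1)^{K-k}$, so the gate $w_K$ is positive. I require
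\begin{equation}\label{eq:order}
\sigma(w_0)\,(|c|b_1-y_0)>0,\qquad \sigma(w_{k-1})\,(y_k-y_{k-3})>0\quad(1\leq k\leq K).
\end{equation}
Thus consecutive nodes differ in one price, which is lower at the positive node. These requirements can be met. Once $y_0$ is chosen, each good's price must rise and fall alternately, at least twice in all, between given endpoints. It suffices to take the intermediate peaks large and the intermediate troughs small.

\paragraph{Tracks.} Call the nodes defined so far \emph{ordinary}. An \emph{$i$-track} is a line in $\Sigma$ through $\iota_i$ and an ordinary node. It is determined by the ratio of the two prices other than $p_i$. Choose the reference vectors, gates and numbers $y_0,\dots,y_{K-3}$ generically, subject to \eqref{eq:order}. Two such ratios then coincide only if they are formed from the same two parameters, so every track is of one of three kinds.
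\begin{itemize}
\item A \emph{reference track} is the $1$-track through the reference vector of some $G_j$. Its nodes are the first nodes of the wires for $G_j$.
\item A \emph{link track} contains exactly two ordinary nodes, which are consecutive on a wire.
\item A \emph{private track} contains one ordinary node and no reference vector.
\end{itemize}
A gate lies on three link tracks, its $i$-track being the last link of the wire for its $i$-th term. Every other ordinary node lies on an incoming track, an outgoing track and a private track.

\paragraph{Levels and anchors.} There are seven \emph{levels}, $v=0,\dots,6$. \emph{Layer} $v$ lies between levels $v-1$ and $v$, and is assigned the good $i(v)$, where
\[
\big(i(1),\dots,i(6)\big)=(3,1,2,1,2,3).
\]
Let $\Omega=\{p\in\Sigma:p_i\leq\bar R\,p_j\text{ for all }i,j\}$. Take $\bar R$ so large that the interior of $\Omega$ contains all reference vectors and all crossings of tracks for different goods.

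Suppose the $i$-track of $w$ is private. For each of the two layers $v$ with $i(v)=i$, add a node on that track, called an \emph{anchor} for layer $v$. It has sign $-\sigma(w)$. It is obtained from $w$ by raising $p_i$ if $w$ is positive and lowering $p_i$ if $w$ is negative. Anchors are distinct and lie outside $\Omega$.

Every node has a \emph{bottom} and a \emph{top} level. These are $0$ and $6$ for an ordinary node, and $v-1$ and $v$ for an anchor for layer $v$. A positive node is \emph{floored} at its top level and \emph{capped} at its bottom level. For a negative node the roles are reversed. The data will bound expenditure from below at floors and from above at caps.

\paragraph{The variable $z$.} Replace each freely chosen coordinate $y$, other than the $b_1$, by $y+\gamma\dot y z$, with a slope $\dot y$ and a small common scale $\gamma>0$. The reference vector of $G_j$ becomes
\[
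R_j(z)=(b_1,\ b_2+\gamma\dot b_2z,\ b_3+\gamma\dot b_3z).
\]
In the wire for $c\,G_j(\alpha z+\beta)$, let $y_{-2}$ and $y_{-1}$ become the last two coordinates of $|c|R_j(\alpha z+\beta)$. Each node $w$ then becomes an affine path
\[
P_w(z)=w+\gamma(o_w+z\,d_w),
\]
with vectors $o_w,d_w$ that do not depend on $\gamma$. The three entries of $d_w$ come from three different slopes. So for generic slopes, $w$ and $d_w$ span a plane that contains no unit vector and no other node.

Call the following pairs of paths \emph{neighbours}: consecutive nodes of a wire; a node and one of its anchors; and $P_{w_0}(z)$ together with $|c|R_j(\alpha z+\beta)$. For every $z$, neighbours differ only in the price of the good to which their track belongs.

\subsection{Layout}

A \emph{corridor} is a polygonal region in the interior of $\Sigma$ that is the closure of its connected interior. Corridors will carry chains of revealed preference. A finite set of lines cuts $\Sigma$ into closed convex \emph{cells}, with their \emph{edges} and \emph{vertices}.

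\begin{mdframed}
\begin{lemma}\label{lem:layout}
One can choose the network, $\gamma>0$, $\bar z>1$ and the following objects, all with rational coordinates.
\begin{itemize}
\item[(L1)] The \emph{segments} $S_w=\{P_w(z):|z|\leq\bar z\}$ are disjoint and interior to $\Sigma$, and their lines miss every $\iota_i$. For $|z|\leq\bar z$, neighbours are strictly ordered as they are when $\gamma=0$. One end of each segment is its \emph{entry} and the other its \emph{exit}.
\item[(L2)] Each $i$-track has a convex quadrilateral, interior to $\Sigma$, with no side collinear with $\iota_i$. It contains $P_w([0,1])$ for each node $w$ on the track, contains $R_j([0,1])$ if the track is the reference track of $G_j$, and meets no other node's segment. For each node $w$ on the track, every point of the quadrilateral has the form $\mu P_w(z)+\tau\iota_i$ with $\mu>0$ and $|z|<\bar z$. The quadrilaterals of different $i$-tracks are disjoint, and their union is denoted by $Z_i$.
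\item[(L3)] Each level $v$ has a \emph{hub} $q_v$. One corridor, the \emph{trunk}, contains $q_v$ and the entries of all nodes capped at $v$. For each node floored at $v$, a further corridor contains $q_v$ and that node's exit. These corridors meet one another only at $q_v$, and meet the segments only at the ends just named. They miss $Z_{i(v)}$ if $v\geq1$, and $Z_{i(v+1)}$ if $v\leq5$. The hubs are distinct and lie on no segment.
\item[(L4)] Cut $\Sigma$ by the lines containing the segments, the sides of the quadrilaterals and the sides of the corridors, and by the lines joining each $\iota_i$ to the corners of $Z_i$. Then each $P_w([0,1])$ lies in the relative interior of one edge, the \emph{core} of $w$. The ends of the segments and the hubs are vertices, and exactly one cell of each trunk contains its hub.
\end{itemize}
The number of lines is bounded by a function of the number of inequalities in the system.
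\end{lemma}
\end{mdframed}
\inapp

\subsection{Data}\label{sec:data}

\paragraph{Benchmark expenditure.} For $\{i,j,k\}=\{1,2,3\}$, define
\[
H_i(p)=p_i-\operatorname{length}\{\tau\in[0,p_i]:\ p-\tau\iota_i\in Z_i\}+C\,(p_j+p_k).
\]
No side of $Z_i$ is collinear with $\iota_i$, so $H_i$ is continuous. It is homogeneous, and linear on each cell. Moreover $\partial_iH_i=0$ inside $Z_i$ and $\partial_iH_i=1$ outside. Take $C$ so large that its other two partial derivatives are at least one. With one rational linear form $\ell$ for each line in (L4), put
\[
L_v(p)=C_0\,\mathbf 1'p-C_1\sum_\ell|\ell(p)|+\sum_{v'=1}^{v}H_{i(v')}(p),\qquad v=0,\dots,6 .
\]
Take $C_1$ so large that every $L_v$ is concave, with a strict kink across every interior edge. Then take $C_0$ so large that all partial derivatives of $L_0$ are at least one.

\paragraph{Observations.} An observation of level $v$ is specified by a \emph{mark} $(p_t,F_t)$, where $F_t$ is a cell or an interior edge and $p_t$ is a rational point of $F_t$. The bundle $x_t$ is the gradient of $L_v$ on $F_t$ if $F_t$ is a cell, and the average of the gradients on the two adjacent cells if $F_t$ is an edge. Thus $x_t\gg0$ and
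\begin{equation}\label{eq:contact}
p'x_t\geq L_v(p)\quad\text{on }\Sigma,\ \text{ with equality exactly on }F_t .
\end{equation}
The marks of level $v$ are listed in the following order.
\begin{enumerate}
\item For each node $w$ floored at $v$, mark its core at whichever of $P_w(0),P_w(1)$ is nearer the entry. Continue along $S_w$ to the exit, marking each further edge at its first vertex. Then take a shortest sequence of edge-adjacent cells of $w$'s corridor that leads from a cell containing the exit to a cell containing $q_v$. Mark the first cell at the exit, and each later cell inside the edge it shares with its predecessor.
\item Mark the trunk cell containing $q_v$ at $q_v$. This observation is the \emph{root} $t_v$.
\item Take a spanning tree of the trunk's cells under edge-adjacency, rooted at that cell. Mark each other cell inside the edge it shares with its parent, listing parents first.
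\item For each node capped at $v$, follow its segment from the entry up to and including the core, marking each edge at its first vertex. The observation on the core is called \emph{terminal}.
\end{enumerate}
The points chosen inside shared edges are taken to be distinct, within and across levels. On each segment, the cap and the floor use different points. So all observed prices are distinct points of $\Sigma$.

For two different observations of one level, write $s\to t$ if $p_t\in F_s$. By \eqref{eq:contact}, this means that $p_t'x_s=p_t'x_t$. The list has the property that
\begin{equation}\label{eq:acyclic}
s\to t\ \text{ only if $s$ is listed before $t$.}
\end{equation}
Indeed, a point inside a shared edge lies only in its own cell and that cell's predecessor or parent. A marked point interior to a segment lies only in its own edge and, possibly, the preceding one. An exit lies in no later cell, because the sequence in item 1 is shortest. The hub lies in no later cell by (L4), and the cells containing an entry belong to the trunk.

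Finally, increase $C$ if necessary so that
\begin{equation}\label{eq:roots}
q_v'x_{t_{v-1}}<q_v'x_{t_v},\qquad v=1,\dots,6 .
\end{equation}
This is possible because $x_{t_v}-x_{t_{v-1}}$ equals $C(\mathbf 1-\iota_{i(v)})$ plus a vector independent of $C$.

Let $\D$ consist of all these observations. Since $L_0<\dots<L_6$, no bundle is affordable at an observation of lower level. Together with \eqref{eq:acyclic}, this shows that $\D$ satisfies the strong axiom.

I also need a perturbed dataset. For each terminal observation $t$, fix a vector $n_t$ such that $p'n_t$ is zero at $p_t$ and positive on the rest of the core. For small $\zeta>0$, let $\D^\zeta$ be $\D$ with each terminal bundle $x_t$ replaced by $x_t-\zeta n_t$.

\subsection{Results}

The next two propositions connect the data to the system. The first reads a solution off the expenditure function of any normal rationalisation.

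\begin{mdframed}
\begin{proposition}\label{prop:sound}
Suppose there are concave homogeneous functions satisfying \eqref{E1} and \eqref{E2} for some $\D^\zeta$, or differentiable such functions for $\D$. Then the system has a continuous solution on $[0,1]$.
\end{proposition}
\end{mdframed}
\inapp

The second writes a solution into a small perturbation of the benchmarks $L_v$.

\begin{mdframed}
\begin{proposition}\label{prop:complete}
If the system has a polynomial solution on $\R$, then $\D$ satisfies the hypotheses of Proposition~\ref{prop:suff}.
\end{proposition}
\end{mdframed}
\inapp

The size of the perturbation is chosen after the solution is known. This is why a single dataset can accommodate a Diophantine solution of any magnitude.

\section{Conclusion}\label{sec:conc}

Afriat's theorem reduces the search for a utility function to a search for finitely many numbers. This paper shows that no such reduction exists once three or more goods are required to be normal. Normality links the expenditure function across unobserved prices, and those links are rich enough to make consistency undecidable.

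For empirical work, normality at the observed prices and normality at all prices should be treated as different hypotheses. Tests of the former can refute the latter, and the bounds they deliver remain valid. They cannot be refined into an exact test of the latter.

Several questions remain. I have not tried to minimise $T_0$, and exact tests may exist for very short panels. The decidability of weak consistency is not settled here. The cost of testing normality up to a given measurement error is also open, and is the natural next question for applications.

\appendix
\section{Proofs}\label{sec:proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:nec}.}
Let $e_t(p)=\inf\{p'y:y\succeq x_t\}$. This function is nonnegative, concave, homogeneous and at most $p'x_t$. A bundle $y\succeq x_t$ with $p_t'y<p_t'x_t$ would be a best bundle that does not exhaust the budget. Hence \eqref{E1} holds.

The selection $\xi(p,\cdot)$ is continuous, because it is nondecreasing and exhausts the budget. If $m>e_t(p)$, then $\xi(p,m)\succeq x_t$, so $e_t(q)\leq q'\xi(p,m)$ for all $q$. Letting $m\downarrow e_t(p)$ shows that $\xi(p,e_t(p))$ is a supergradient of $e_t$ at $p$.

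If $p_t'x_s\leq p_t'x_t$, then $x_t\succeq x_s$ and so $e_t\geq e_s$. At almost every $p$ both functions are differentiable, and
\[
\nabla e_t(p)=\xi(p,e_t(p))\geq\xi(p,e_s(p))=\nabla e_s(p).
\]
As $e_t-e_s$ is locally Lipschitz, \eqref{E2} follows. If $\xi$ is continuous, then $e_t$ has a continuous selection of supergradients and is therefore differentiable. \qed

\pf{Proposition~\ref{prop:suff}}
Normalise $p_t\in\Sigma$. If $dg$ denotes the derivative of $g$ along $\Sigma$, then
\begin{equation}\label{eq:partial}
\partial_ig(p)=g(p)+dg(p)[\iota_i-p],\qquad p\in\Sigma .
\end{equation}

\step{Step 1: smoothing.} Let $X$ be a random point with a smooth density compactly supported in the interior of $\Sigma$, and put $e_t^\epsilon(p)=\mathbb E\,e_t((1-\epsilon)p+\epsilon X)$. These functions are smooth on $\Sigma$, are uniformly Lipschitz, and converge uniformly to $e_t$ as $\epsilon\to0$. Their Hessians along $\Sigma$ are at most $-2\lambda(1-\epsilon)^2I$. By \eqref{eq:partial}, they satisfy \eqref{E4} with $\lambda-O(\epsilon)$.

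\step{Step 2: restoring the observations.} Let $p_t^\epsilon$ maximise $e_t^\epsilon(p)-p'x_t$ on $\Sigma$. By \eqref{E1} and \eqref{E3}, $p_t^\epsilon\to p_t$. Fix smooth functions $\chi_t$ with disjoint supports in the interior of $\Sigma$, with $\chi_t=1$ near $p_t$. Put
\[
\Phi(p)=p+\sum_s\chi_s(p)(p_s^\epsilon-p_s),\qquad E_t=e_t^\epsilon\circ\Phi+p_t'x_t-e_t^\epsilon(p_t^\epsilon),\qquad E_0=0 .
\]
For small $\epsilon$, the map $\Phi$ sends $\Sigma$ to itself, and $E_t$ has the same value and derivative as $p'x_t$ at $p_t$. So $\nabla E_t(p_t)=x_t$. The added constants tend to zero, and $\Phi$ tends to the identity in $C^2$. The Hessian of $E_t$ is $d\Phi'(d^2e_t^\epsilon)\,d\Phi+o(1)$, because $de_t^\epsilon$ is bounded. By \eqref{eq:partial},
\[
\partial_i(E_t-E_{t-1})(p)=\partial_i(e^\epsilon_t-e^\epsilon_{t-1})(\Phi(p))+o(1),
\]
uniformly in $p$. Hence for small $\epsilon$ the smooth functions $E_t$ satisfy \eqref{E3} and \eqref{E4} with $\lambda/2$. For nearby quantities $\tilde x_t$, add $\chi_t(p)\,p'(\tilde x_t-x_t)$ to $E_t$. This change is small in $C^2$, so the remaining steps apply to those data as well.

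\step{Step 3: an expenditure function.} Let $c(p)=(p_1\cdots p_n)^{1/n}$, and let $\tilde c$ be smooth on $\Sigma$ and equal to $c$ near the observed prices. For small $\mu>0$, the functions $\tilde E_t=E_t-\mu t\tilde c$ are concave with nondecreasing successive differences. Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. For $u\geq0$ define
\[
E(p,u)=\mu u\,c(p)+\sum_{t=1}^T\omega(u-t+1)\big(\tilde E_t(p)-\tilde E_{t-1}(p)\big),\qquad h(p,u)=\nabla_pE(p,u).
\]
The sum is a convex combination of consecutive $\tilde E_t$. So for $u>0$ and $p\gg0$, the Hessian of $E(\cdot,u)$ along $\Sigma$ is negative definite. Also $h\gg0$, $\partial_uh\gg0$ and $h(p_t,t)=x_t$.

\step{Step 4: utility.} For $y\gg0$, let $U(y)$ be the largest $u$ such that $E(p,u)\leq p'y$ on $\Sigma$. It is positive and finite, and at $u=U(y)$ equality holds for some $p$. That $p$ is interior, since $c$ has infinite inward slope on the boundary of $\Sigma$. Hence $y=h(p,U(y))$. Conversely $U(h(p,u))=u$, and strict concavity makes $h(\cdot,u)$ injective on the interior of $\Sigma$. The derivative of $h$ along $\Sigma$ is injective with values orthogonal to $p$, while $p'\partial_uh>0$. So $h$ is a diffeomorphism from $(\operatorname{int}\Sigma)\times(0,\infty)$ onto $\R^n_{++}$, and $U$ is smooth with $\nabla U=p/\partial_uE\gg0$.

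The upper contour sets of $U$ are intersections of half-spaces. If $U(y)\geq u$ and $p'y\leq E(p,u)$, then $y$ is a supergradient of $E(\cdot,u)$ at $p$, so $y=h(p,u)$. Thus each supporting hyperplane touches the contour set only once, and $U$ is strictly quasiconcave. Since $E\geq\mu uc$, we have $\mu U(y)\leq n\,c(y)$, so $U$ extends continuously by zero to the boundary of $\R^n_+$. For $m>0$, the unique best bundle is $h(p,u)$, where $u$ solves $E(p,u)=m$. This demand is smooth, has income derivative $\partial_uh/\partial_uE\gg0$, and reproduces the data. \qed

\pf{Lemma~\ref{lem:sys}}
By the Davis--Putnam--Robinson--Matiyasevich theorem \citep{Mat,Davis}, there is an integer polynomial $Q$ such that $a\in\K$ if and only if $Q(a,\nu)=0$ for some $\nu\in\N^J$. Put $f(\nu)=1-2Q(a,\nu)^2$. Then $a\in\K$ exactly when $f$ is positive somewhere on $\N^J$.

Let $m(\nu)$ be the vector of all monomials in $\nu$ of degree at most $2\deg Q$, and write $f(\nu)=\theta'm(\nu)$. Only $\theta$ depends on $a$. There are integer matrices $M_l$ such that raising $\nu_l$ by one multiplies $m(\nu)$ by $M_l$. Let $A_l=\chi M_l$, with a rational $\chi>0$ so small that $\|A_l\|_\infty\leq1/(2J)$. With $\pi_1,\dots,\pi_J$ distinct primes, define
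\[
(\mathcal AY)(z)=\sum_{l=1}^JA_l\,Y(z/\pi_l).
\]
This operator has norm at most $1/2$ on continuous vector functions on $[0,1]$. For continuous scalar $g$, the equation $Y=g\,m(0)+\mathcal AY$ therefore has a unique solution $Y^g$, which depends continuously on $g$. Expanding the Neumann series gives
\begin{equation}\label{eq:series}
\theta'Y^g(1)=\sum_{\nu\in\N^J}\chi^{|\nu|}\binom{|\nu|}{\nu_1,\dots,\nu_J}\,g\big(\pi_1^{-\nu_1}\cdots\pi_J^{-\nu_J}\big)\,f(\nu).
\end{equation}
Consider the following inequalities in scalar unknowns $g,E,B$ and a vector unknown $Y$:
\begin{align}
&g(z)>0,\label{i1}\\
&\big\|Y(z)-(\mathcal AY)(z)-g(z)m(0)\big\|_\infty<E(z)-\tfrac1{2J}\textstyle\sum_lE(z/\pi_l),\label{i2}\\
&\theta'Y(z)-\|\theta\|_1E(z)+B(z)>0,\label{i3}\\
&B(z)-2B\big(\tfrac{z+1}2\big)>0.\label{i4}
\end{align}
Here \eqref{i2} abbreviates two linear inequalities for each coordinate.

Suppose continuous functions satisfy these on $[0,1]$. By \eqref{i2}, the function $V(z)=\|Y(z)-Y^g(z)\|_\infty-E(z)$ satisfies $V(z)\leq\frac1{2J}\sum_lV(z/\pi_l)$. So $\max V\leq\frac12\max V$, and $V\leq0$. At $z=1$, \eqref{i4} gives $B(1)<0$, and then \eqref{i3} gives $\theta'Y^g(1)>0$. By \eqref{i1} and \eqref{eq:series}, $f$ is positive somewhere, so $a\in\K$.

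Conversely, suppose $f(\nu^*)>0$. The points at which \eqref{eq:series} evaluates $g$ are distinct and accumulate only at zero. Choose a continuous $g\geq0$ that is positive at the point for $\nu^*$ and zero at the others. Then $\theta'Y^g(1)>0$. Approximate $\sqrt g$ by a polynomial, square it and add a small positive constant. This gives a polynomial, again called $g$, that is positive on $\R$ and still has $\theta'Y^g(1)>0$. Since $\mathcal A$ does not raise degrees, $Y=Y^g$ is a polynomial, and its defining equation holds on all of $\R$. Take $E\equiv\eta$, where $\eta>0$ and $(\|\theta\|_1+1)\eta<\theta'Y(1)$, and take
\[
B(z)=\Lambda\big((z-1)^2+(z-1)^{2N}\big)-\eta .
\]
Then \eqref{i1}, \eqref{i2} and \eqref{i4} hold on $\R$. So does \eqref{i3}, once $2N>\deg Y$ and $\Lambda$ is large.

It remains to reach the form \eqref{eq:sys}. Delete zero terms. If an inequality $X_1+X_2+X>0$ has more than three terms, of which $X_1,X_2$ are the first two, introduce a new unknown $G$ and replace the inequality by $X_1+X_2-G(z)>0$ and $G(z)+X>0$. These imply the original. They also follow from it when $G=(X_1+X_2-X)/2$, which is a polynomial if the other unknowns are. Repeat as needed. If an inequality has fewer than three terms, split a term into equal parts. The number of inequalities is bounded independently of $a$. \qed

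\pf{Lemma~\ref{lem:layout}}
I first work at $\gamma=0$, with segments $\{w+s\,d_w:|s|\leq\bar s\}$.

\step{Step 1: segments and quadrilaterals.} Take $\bar s$ so small that the segments are disjoint, neighbours keep their order along them, and each segment meets only the tracks through its own node. Require also that ordinary segments lie inside $\Omega$ and anchor segments outside it. Each segment crosses its tracks transversally. For the nodes on any one $3$-track, put all entries on the same side of that track. Choose the other entries arbitrarily.

On each track take an interval, interior to $\Sigma$, that contains its nodes and any reference vector on it. Surround the interval by a thin convex quadrilateral with generic corners. If the quadrilaterals are thin enough, they have the separation properties in (L2) and contain no end of a segment. Moreover, quadrilaterals for different goods meet only inside $\Omega$. Each point of a quadrilateral has the form $\mu(w+s\,d_w)+\tau\iota_i$ with $\mu>0$ and $|s|<\bar s/2$, for each node $w$ on its track.

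\step{Step 2: the order of the ends.} Fix a level $v$. Call the entries of nodes capped at $v$, and the exits of nodes floored at $v$, its \emph{targets}. I claim that everything the corridors must avoid lies in finitely many disjoint contractible polygonal sets, the \emph{obstacles}, around each of which the target entries are consecutive among the targets.

For $v=0$ or $v=6$, take the components of the union of $Z_3$ and the segments. Each is either a lone segment with no target, or a quadrilateral crossed by disjoint segments. In the latter case the entries lie on one side of the track and the exits on the other.

For $1\leq v\leq5$, take the single obstacle formed by $\Omega$, all quadrilaterals and all segments. It is a convex polygon with disjoint spikes, which are crossed by the anchor segments. The targets belong to anchors for layers $v$ and $v+1$, whose goods $i$ and $j$ differ. Inside $\Omega$, every $i$-track crosses every $j$-track, while tracks for the same good do not meet. So their ends occur around $\Omega$ in four blocks: towards $\iota_i$, towards $\iota_j$, away from $\iota_i$, and away from $\iota_j$. Anchors towards the vertex are negative, and anchors away from it are positive. Hence, in each pair of opposite blocks, the targets of one block are all entries and those of the other are all exits. The two entry blocks are therefore adjacent, which proves the claim.

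\step{Step 3: corridors.} Shrink each obstacle to a point. The graph in which $q_v$ and an auxiliary point $q'$ are joined to each other and to every obstacle is planar, so it can be drawn with the obstacles in their given positions. By Step 2, the edge from $q'$ to an obstacle can branch to all its target entries without separating the target exits from the edge to $q_v$. Replace the latter edge by parallel strands, one for each target exit. Delete edges that lead to no target. The result is a tree joining $q_v$ to all target entries, and one arc from $q_v$ to each target exit, disjoint except at $q_v$. Make them polygonal and thicken them, tapering to a point at the hub and at the targets. This gives (L3).

The number of sides needed is bounded in terms of the number of nodes. To see this, triangulate $\Sigma$ compatibly with the obstacles and targets, using a bounded number of triangles. There are finitely many combinatorial types of such labelled triangulations. A drawing for one configuration transfers to any other of the same type by a piecewise affine homeomorphism.

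\step{Step 4: general position.} Perturb the hubs and the free corners so that no line in (L4) passes through a node, except the line of its own segment. Arrange also that the only lines through a hub are sides of its own corridors that end there, and that these sides do not end at a target. Narrow the tip of each trunk, and turn it slightly if necessary, so that none of those lines enters it at the hub. Then exactly one trunk cell contains the hub.

Now let $\gamma>0$ and $\bar z=\bar s/\gamma$. The segments $S_w$ converge to those used above as $\gamma\to0$. Move the tips of the corridors with the ends of the segments. The properties established so far persist for small $\gamma$. The sets $P_w([0,1])$ and $R_j([0,1])$ shrink to the nodes and reference vectors, which gives the rest of (L2) and (L4). Every free choice was subject to open conditions, so all coordinates can be rational. \qed

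\pf{Proposition~\ref{prop:sound}}
Write $\varphi_v=e_{t_v}-L_v$ for the deviation of the root's expenditure function from its benchmark. If $s\to t$, then $e_s\leq e_t$ by \eqref{E2}. This remains true in $\D^\zeta$, because no arrow leaves a terminal observation and its expenditure is unchanged.

\step{Step 1: floors and caps.} Let $w$ be floored at $v$. The first two marks in its part of the list have prices on the core, on either side of $P_w([0,1])$. Chains of arrows lead from both marks to the root. At each of these prices, $e_{t_v}(p_t)\geq e_t(p_t)=L_v(p_t)$. Since $e_{t_v}$ is concave and $L_v$ is linear on the core, $\varphi_v\geq0$ on $P_w([0,1])$.

Let $w$ be capped at $v$. A chain of arrows leads from the root to its terminal observation $t$, so $e_{t_v}\leq e_t$. In $\D^\zeta$, \eqref{E1} gives $e_t<L_v$ on $P_w([0,1])$. In $\D$, it gives $e_t\leq L_v$ there, and I claim that $e_{t_v}<e_t$. Some arrow $s\to s'$ in the chain has $x_s\neq x_{s'}$, because the chain begins with a cell and ends with an edge. If $e_s=e_{s'}$, both bundles would be supergradients of this differentiable function at $p_{s'}$, which is impossible. So $e_{s'}-e_s$ is nondecreasing, homogeneous and not identically zero, and hence strictly positive. In either case $\varphi_v<0$ on $P_w([0,1])$.

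It follows that, for every node $w$ and every $z\in[0,1]$,
\begin{equation}\label{eq:pin}
\sigma(w)\,\big(\varphi_{\mathrm{top}(w)}-\varphi_{\mathrm{bottom}(w)}\big)(P_w(z))>0 .
\end{equation}

\step{Step 2: monotonicity along tracks.} Put $\delta_v=\varphi_v-\varphi_{v-1}=e_{t_v}-e_{t_{v-1}}-H_{i(v)}$. By \eqref{eq:roots} and \eqref{E2}, the function $e_{t_v}-e_{t_{v-1}}$ is nondecreasing. Within each quadrilateral of $Z_{i(v)}$, the function $H_{i(v)}$ does not vary with $p_{i(v)}$. So $\delta_v$ is nondecreasing in that price there. Let $\Delta_i$ be the sum of the two $\delta_v$ with $i(v)=i$. Define the continuous functions
\[
G_j(z)=\Delta_1(R_j(z)),\qquad Y_{w,i}(z)=\sigma(w)\,\Delta_i(P_w(z)).
\]

\step{Step 3: following a wire.} Fix $z\in[0,1]$. At every ordinary node, \eqref{eq:pin} says that $Y_{w,1}+Y_{w,2}+Y_{w,3}>0$. If the $i$-track of $w$ is private and $w'$ is its anchor for layer $v$, then Step 2 and \eqref{eq:pin} give
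\[
\sigma(w)\,\delta_v(P_w(z))\leq\sigma(w)\,\delta_v(P_{w'}(z))<0 .
\]
So $Y_{w,i}<0$. If $w,w'$ share a link track for good $i$, the positive node has the lower price, so $Y_{w,i}+Y_{w',i}\leq0$.

Consider the wire for a term $c\,G_j(\alpha z+\beta)$. Label the goods at each node by its incoming and outgoing tracks. The three facts just listed give, for $0\leq k<K$,
\[
Y_{w_{k+1},\mathrm{in}}\leq-Y_{w_k,\mathrm{out}}<Y_{w_k,\mathrm{in}} .
\]
At the first node, $\sigma(w_0)=\operatorname{sign}c$. By \eqref{eq:order}, Step 2 and homogeneity,
\[
Y_{w_0,1}(z)\leq\sigma(w_0)\,\Delta_1\big(|c|R_j(\alpha z+\beta)\big)=c\,G_j(\alpha z+\beta).
\]
So at a gate $w$, the number $Y_{w,i}(z)$ is at most the $i$-th term of its inequality. The three numbers have a positive sum, which is \eqref{eq:sys}. \qed

\pf{Proposition~\ref{prop:complete}}
Let the polynomials $G_j$ solve the system on $\R$. Steps 1 and 2 construct smooth functions $s_0,\dots,s_6$ on $\Sigma$ such that
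\begin{itemize}
\item[(S1)] $\partial_{i(v)}(s_v-s_{v-1})>0$ on $Z_{i(v)}$;
\item[(S2)] $s_v=0$ on $S_w$ whenever $v$ is the top or bottom level of $w$;
\item[(S3)] every $s_v$ is concave along every segment.
\end{itemize}
The later steps turn them into expenditure functions.

\step{Step 1: transporting the solution.} The \emph{carrier} of a track is the union of its quadrilateral and the segments of its nodes. By (L1) and (L2), carriers for the same good are disjoint. They also miss the anchor segments for other goods. If $w$ lies on an $i$-track and $g$ is smooth, define near the carrier
\[
[g]_w\big(\mu P_w(z)+\tau\iota_i\big)=\mu\,g(z).
\]
This function is smooth, homogeneous and independent of $p_i$. It is linear if $g$ is affine. On the reference track of $G_j$, define $[g]_j$ in the same way using $R_j$.

Fix a small $\eta>0$. I define $\Delta_i$ near each carrier for good $i$.

On a private track, let $w'$ be the anchor for layer $v$, and let $P_{w',i}$ be the $i$-th coordinate of its path. Put $\delta_v=\eta\,(p_i-[P_{w',i}]_{w'})$. This linear function vanishes on $S_{w'}$. Let $\Delta_i$ be the sum of the two such functions.

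On the reference track of $G_j$, put $\Delta_1=[G_j]_j+\eta p_1$.

On link tracks, proceed along each wire from its first node. On the outgoing track of $w_k$, put $\Delta_i=[g]_{w_k}+\eta p_i$, where $g$ is the polynomial that makes $\Delta_1+\Delta_2+\Delta_3$ vanish along $P_{w_k}$.

If $\eta$ were zero, the successive tracks of a wire would carry $|c|G_j(\alpha z+\beta)$ with alternating signs. The last would carry $(-1)^K|c|G_j(\alpha z+\beta)=c\,G_j(\alpha z+\beta)$. So at a gate $w$, the function $\Theta(z)=\sum_i\Delta_i(P_w(z))$ equals the left side of \eqref{eq:sys} plus $\eta$ times an affine function. Choose $\eta$ so small that $\Theta>0$ for $|z|\leq\bar z$ at every gate.

The gate is positive, so its neighbour on its $3$-track is $P_w(z)+h(z)\iota_3$, with $h>0$ for $|z|\leq\bar z$. On that track, subtract from $\Delta_3$ the function
\[
\mu P_w(z)+\tau\iota_3\ \longmapsto\ \Theta(z)\big(\mu-\tau/h(z)\big).
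\]
This removes $\Theta$ at the gate, changes nothing on the neighbour's segment, and increases $\partial_3\Delta_3$. Now $\partial_i\Delta_i>0$ on $Z_i$, and $\Delta_1+\Delta_2+\Delta_3=0$ on every ordinary segment.

\step{Step 2: dividing between layers.} On private tracks the $\delta_v$ are already defined. On each other track for good $i=i(v)$, fix a node $w$ and put
\[
\delta_v=\tfrac12\Delta_i-\Lambda[z^2]_w\quad(v\leq3),\qquad \delta_v=\tfrac12\Delta_i+\Lambda[z^2]_w\quad(v\geq4).
\]
Each good has one layer of each kind, so its two layers sum to $\Delta_i$. By homogeneity, concavity along a segment of $\Sigma$ is equivalent to concavity in $z$ along its path. So for large $\Lambda$, the functions $\delta_1,\delta_2,\delta_3$ are concave, and $\delta_4,\delta_5,\delta_6$ are convex, along every ordinary segment. Set $\delta_v=0$ near the anchor segments for goods other than $i(v)$, and extend each $\delta_v$ smoothly to $\Sigma$.

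Let $s_0$ be smooth, equal to zero near the ordinary segments, and equal to $-(\delta_1+\dots+\delta_{v-1})$ near the segment of each anchor for layer $v$. Put $s_v=s_0+\delta_1+\dots+\delta_v$. Properties (S1) and (S2) follow from Step 1. On anchor segments every $s_v$ is affine. On ordinary segments,
\[
s_v=\delta_1+\dots+\delta_v=-(\delta_{v+1}+\dots+\delta_6).
\]
The first expression is concave if $v\leq3$, and the second is concave if $v\geq3$. This proves (S3).

\step{Step 3: roofs.} Assign heights to a finite subset of $\Sigma$ that includes all vertices. Their \emph{roof} is, on each cell, the least concave function lying above the heights of the points in that cell. On an edge it depends only on the points in that edge. So it is continuous and piecewise affine on $\Sigma$, and concave on each cell. I use three families of roofs.

Let $r_w$ have height $0$ at the vertices in $S_w$ and $1$ at the other vertices. It vanishes exactly on $S_w$, and so is at least a positive multiple of $\dist(\cdot,S_w)$.

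Let $\tau_v$ have height $0$ at the vertices in the corridors of level $v$, and $1$ at the other vertices. It is nonnegative and vanishes on those corridors. By (L3), $\tau_{v-1}=\tau_v=1$ on $Z_{i(v)}$.

Let $\rho_v$ have positive heights at the marked prices of level $v$, strictly decreasing along the list, and height $0$ at the other vertices. By \eqref{eq:acyclic}, $p_t$ has the unique greatest height in $F_t$. So $\rho_v(p_t)$ equals that height, and for some $c_*>0$,
\begin{equation}\label{eq:cone}
\rho_v(p)\leq\rho_v(p_t)-c_*|p-p_t|\qquad\text{on }F_t .
\end{equation}

\step{Step 4: adding curvature.} Let $\lambda>0$. I claim that there are Lipschitz functions $\psi_v$ such that
\begin{itemize}
\item[(a)] $\psi_v-\lambda|p|^2$ is concave on each cell;
\item[(b)] $\psi_v-\psi_{v-1}=s_v-s_{v-1}$ on $Z_{i(v)}$;
\item[(c)] $\psi_v=0$ on $F_t$ for each observation $t$ of level $v$.
\end{itemize}
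Let $\ell_w(p)$ be the signed distance from $p\in\Sigma$ to the line of $S_w$, and let $S$ be the union of the segments. Define
\[
\Gamma=\min\Big\{2-|p|^2,\ \min_w\big(Nr_w-\ell_w^2\big)\Big\},\qquad g_v=s_v+A\,\Gamma,\qquad \psi_v=\min\{g_v,\ M\tau_v\},
\]
with large constants chosen in the order $A,N,M$.

For all large $N$, we have $\Gamma=0$ on $S$ and $\Gamma\geq\frac12\dist(\cdot,S)$ on $\Sigma$. The corridors of level $v$ are polygonal, and meet $S$ only at points where $s_v=0$, by (S2). So $|s_v|$ is bounded on them by a multiple of $\dist(\cdot,S)$. Take $A$ so large that $g_v\geq0$ on these corridors for all large $N$.

Write $\tilde s_v=s_v-\lambda|p|^2$. Increase $A$ until $\tilde s_v-A|p|^2$ is concave on $\Sigma$. By (S3), the second derivative of $\tilde s_v$ along $S_w$ is at most $-2\lambda$. So after a further increase in $A$, the Hessian of $\tilde s_v-A\ell_w^2$ is negative definite on $S_w$. It is then negative definite on an open neighbourhood $O_w$ of $S_w$, for every $v$. Now take $N$ so large that $Nr_w-\ell_w^2>2$ outside $O_w$. Near any point of a cell, $g_v-\lambda|p|^2$ is then a minimum of functions that are concave on the nearby part of the cell. It is therefore concave on the cell. So is $M\tau_v-\lambda|p|^2$, and (a) follows.

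Take $M\geq\max_v\max_\Sigma g_v$. On $Z_{i(v)}$ we then have $\psi_v=g_v$ and $\psi_{v-1}=g_{v-1}$, which gives (b). If $F_t$ is a cell, then $\tau_v=0\leq g_v$ on it. If $F_t$ is an edge, then $g_v=0\leq\tau_v$ on it, by (S2). This gives (c).

\step{Step 5: the expenditure functions.} For an observation $t$ of level $v$, define on $\Sigma$
\[
\varphi_v=\psi_v+\kappa\rho_v-2\lambda|p|^2,\qquad e_t=L_v+\varepsilon\big(\varphi_v-\varphi_v(p_t)\big).
\]
Choose $\kappa>0$ small relative to the positive minimum in (S1), and then $\lambda>0$ small relative to $\kappa$. Take the $\psi_v$ from Step 4, and finally choose $\varepsilon>0$ small. I check the three conditions of Proposition~\ref{prop:suff}.

For \eqref{E1}, property (c) and \eqref{eq:cone} show that $p_t$ maximises $\varphi_v$ on $F_t$. Hence $\varphi_v-\varphi_v(p_t)\leq\operatorname{Lip}(\varphi_v)\dist(\cdot,F_t)$. By \eqref{eq:contact}, the piecewise affine function $p'x_t-L_v(p)$ is at least a positive multiple of $\dist(p,F_t)$. So for small $\varepsilon$ we have $e_t\leq p'x_t$, with equality at $p_t$.

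For \eqref{E3}, the function $\phi=\varphi_v+\lambda|p|^2$ is Lipschitz and concave on each cell. Let $p$ be interior to an edge, and let $d$ be a short vector with component $d^\perp$ normal to the edge. Concavity along the edge gives
\[
\phi(p+d)+\phi(p-d)-2\phi(p)\leq2\operatorname{Lip}(\phi)\,|d^\perp| .
\]
The same second difference of $L_v$ is at most a fixed negative multiple of $|d^\perp|$. So for small $\varepsilon$, the function $L_v+\varepsilon\phi$ is concave along every line that avoids the vertices. By continuity it is concave on $\Sigma$. This is \eqref{E3} with constant $\varepsilon\lambda$.

For \eqref{E4}, order the observations by level, and within a level by the list. The numbers $\varphi_v(p_t)=\kappa\rho_v(p_t)-2\lambda|p_t|^2$ are $O(\kappa)$ and strictly decrease along the list. So consecutive functions of one level differ by a positive multiple of $\mathbf 1'p$. If $t$ is the first observation of level $v\geq1$, then on $\Sigma$
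\[
e_t-e_{t-1}=H_{i(v)}+\varepsilon\big[\psi_v-\psi_{v-1}+\kappa(\rho_v-\rho_{v-1})-\varphi_v(p_t)+\varphi_{v-1}(p_{t-1})\big].
\]
Inside $Z_{i(v)}$, property (b) shows that the derivative in $p_{i(v)}$ equals $\varepsilon[\partial_{i(v)}(s_v-s_{v-1})+O(\kappa)]$. This has a positive lower bound by (S1). In every other case the partial derivative of $H_{i(v)}$ is at least one, and the correction is $O(\varepsilon)$ by \eqref{eq:partial}. Likewise $\partial_ie_1\geq1-O(\varepsilon)$. So \eqref{E4} holds with some positive constant. The observed prices are distinct points of $\Sigma$, which completes the proof. \qed

\pf{Theorem~\ref{thm:main}}
Given $a$, form the system of Lemma~\ref{lem:sys}. Its size is bounded, so Lemma~\ref{lem:layout} provides a rational layout whose number of lines is bounded independently of $a$. The requirements on a layout are decidable, so one can be found by enumeration. The data of Section~\ref{sec:data} are then computed by rational arithmetic. Each level marks each cell or edge at most once, which gives a bound $T_0$ on the number of observations.

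For $n=3$, let $\D_a=\D$. Part (A) follows from Lemma~\ref{lem:sys}(i) and Propositions~\ref{prop:complete} and~\ref{prop:suff}. Part (B) follows from Lemma~\ref{lem:nec}, Proposition~\ref{prop:sound} and Lemma~\ref{lem:sys}(ii), since $\D^\zeta\to\D$ as $\zeta\to0$.

For $n>3$, replace each price vector $p$ and bundle $x$ by
\[
p^+=\Big(p_1,\,p_2,\,\tfrac{p_3}{n-2},\dots,\tfrac{p_3}{n-2}\Big),\qquad x^+=(x_1,x_2,x_3,\dots,x_3).
\]
This preserves all inner products between prices and bundles. If functions $e_t^+$ satisfy the conclusions of Lemma~\ref{lem:nec} for the enlarged data, then the functions $p\mapsto e_t^+(p^+)$ do so for the original data. The same applies to $\D^\zeta$, and (B) follows.

For (A), take the functions $e_t$ from Proposition~\ref{prop:complete}. Let $\bar p$ be the mean of $p_3,\dots,p_n$, and define on the $n$-good simplex
\[
e_t^+(p)=e_t(p_1,\,p_2,\,p_3+\dots+p_n)-\mu\sum_{i\geq3}(p_i-\bar p)^2 .
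\]
These functions satisfy \eqref{E1} for the enlarged data. The first term is strongly concave in the three aggregated prices, and the second in the remaining directions, so \eqref{E3} holds with some positive constant. The second term cancels from $e^+_t-e^+_{t-1}$ for $t\geq2$, and is harmless at $t=1$ if $\mu>0$ is small. So \eqref{E4} holds, and Proposition~\ref{prop:suff} applies.

Finally, repeating an observation does not affect any form of consistency. A decision procedure for datasets of size $T\geq T_0$ would therefore decide $\K$. \qed

\pf{Corollary~\ref{cor:alg}}
Suppose an algebraic test exists for size $T$. Repeating observations gives one for each smaller size. Consider the statement that $\D_a$, and every dataset with the same prices and sufficiently close quantities, passes the test. It is a first-order sentence about the ordered field of real numbers, computable from $a$. By Theorem~\ref{thm:main}, it is true exactly when $a\in\K$. The truth of such sentences is decidable \citep{Tarski}, which contradicts the choice of $\K$. \qed

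\pf{Corollary~\ref{cor:ax}}
An algorithm as in (i), applied to the datasets $\D_a$ padded to size $T$, would make the complement of $\K$ recursively enumerable. Then $\K$ would be decidable. An effectively enumerable list of decidable axioms would supply such an algorithm, since one could search the list for a violated axiom. For (ii), start from the empty dataset and add the observations of $\D_a$ one at a time, stopping at the first rejection. This would decide whether $\D_a$ is consistent. \qed

\end{document}
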